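\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\K}{\mathbb{K}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cC}{\mathcal{C}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\Tr}{Tr}

\title{Curves in Abelian Varieties Over a Finite Field with Points of Small Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $q\geq 3$ be a prime power, and let $\cH$ be the Hermitian curve $y^q+y=x^{q+1}$, embedded in its Jacobian. A conjecture of Poonen predicts that the order of a point of $\cH$ grows exponentially with its degree. We disprove this. If $n$ is a product of $q^2$ pairwise coprime integers $n_i\geq 3$, we construct a point of $\cH$ of degree exactly $n$ over $\F_{q^2}$ whose order divides the least common multiple of the numbers $(-q)^{n/n_i}-1$. In particular, for infinitely many $n$ there is a point of degree $n$ and order $\exp(O(n^{1-1/q^2}))$, and every exponential lower bound fails for a set of degrees of density one. Hence Poonen's conjecture is false for curves in abelian varieties, over every finite field.

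The construction descends to the curves of genus at least $2$ covered by $\cH$. It also shows that every supersingular abelian variety of dimension at least $2$ contains a curve for which the conjecture fails.
\end{abstract}

\section{Introduction}
\label{intr}

Let $A$ be a semiabelian variety over a finite field $k$, let $\cX$ be a closed subvariety of $A$, and let $\K$ be an algebraic closure of $k$. The order $\ord(x)$ of a point $x\in A(\K)$ is at most a fixed power of $|k(x)|$, where $k(x)$ is the field generated by the coordinates of $x$. Write $Z$ for the union of those translates of positive-dimensional semiabelian subvarieties of $A_\K$ which lie in $\cX$. A conjecture of Poonen, published by Voloch \cite{V07}, asserts that a reverse inequality holds outside $Z$: there is a constant $c>0$ such that
\begin{equation}
\label{conj}
\ord(x)\geq |k(x)|^c\qquad\mbox{for every nonzero } x\in(\cX\setminus Z)(\K).
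\end{equation}
We allow $c$ to depend on $k$, $A$ and $\cX$.

Most of the work on (\ref{conj}) deals with tori, where it would supply explicit elements of large order in finite fields. For a point $(a,b)$ of large degree $d$ on a plane curve satisfying a mild condition, Voloch \cite{V07} proved that $a$ has multiplicative order at least $d^{2-\varepsilon}$ or $b$ has order at least $\exp(\delta(\log d)^2)$, where $\delta>0$ depends on $\varepsilon$. Stronger bounds are known for Gauss periods \cite{GS,ASV}. Products of an elliptic curve and a torus are treated in \cite{V10}, and large prime fields in \cite{Ch,CKSZ}. For curves in abelian varieties, the sets of primes dividing the orders of points were studied by Boxall \cite{Box}, by Bogomolov and Tschinkel \cite{BT}, and by Poonen \cite{Po}.

The substance of the conjecture is in the case of curves. Indeed, let $\cC$ be a curve of genus at least $2$ in its Jacobian. Two points of $\cC$ of degrees $m$ and $m+1$ form a point of the surface $\cC\times\cC$ of degree $m(m+1)$ and order $\exp(O(m))$, although $Z$ is empty. This device is not available on a curve, where each non-constant coordinate of a point determines its degree up to a bounded factor. To our knowledge, the literature leaves (\ref{conj}) open for curves in abelian varieties.

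In Section \ref{mains} we settle this case in the negative, over every finite field. The curve is the Hermitian curve $\cH:y^q+y=x^{q+1}$ with $q\geq3$, and $A$ is its Jacobian. For infinitely many $n$ we obtain a point $P\in\cH$ of degree $n$ over $\F_{q^2}$ with
\begin{equation}
\label{small}
\log_q\ord(P)\leq 4q^2\,n^{1-1/q^2}.
\end{equation}
The failure is not confined to a thin set of degrees: for any given $c>0$, almost every $n$ is the degree of a point violating (\ref{conj}).

The proof rests on a family of rational plane curves, each cutting out on the affine part of $\cH$ a divisor of the form $\sum_{t\in\F_{q^2}}P_t+qP_*$; see Section \ref{equiv}. The divisor splits because of a factor $T^{q^2}-T$, a way of producing relations which is familiar from discrete logarithm algorithms \cite{BGJT}. In Section \ref{points} we choose the rational curve so that $P_*$ has degree $n$ while each $P_t$ has much smaller degree, and therefore small order. In Section \ref{quot}, the result is carried over to the curves covered by $\cH$ and to arbitrary supersingular abelian varieties of dimension at least $2$.

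\section{Background and Preliminary Results}
\label{back}

Throughout, $\K$ is an algebraic closure of $\F_p$, where $p$ is any prime, $q\geq3$ is a power of $p$, and $Q=q^2$. The Hermitian curve $\cH$ is the projective plane curve over $\F_p$ with affine equation
$$y^q+y=x^{q+1}.$$
It is non-singular of genus $q(q-1)/2\geq 3$, and it has a single point $P_\infty$ at infinity. It is maximal over $\F_Q$, so all its Frobenius eigenvalues over $\F_Q$ equal $-q$, and
\begin{equation}
\label{count}
|\cH(\F_{Q^m})|=Q^m+1-q(q-1)(-q)^m\qquad(m\geq1).
\end{equation}
These facts can be found in \cite[Section 12.3]{HKT} and \cite[Chapters 5 and 6]{St}.

Let $J$ be the Jacobian of $\cH$. For $P\in\cH(\K)$, we denote by $[P]\in J(\K)$ the class of $P-P_\infty$. The map $P\mapsto[P]$ is a closed embedding defined over $\F_p$. The \emph{order} $\ord(P)$ of $P$ is the order of $[P]$, and the \emph{degree} of $P$ is $[\F_Q(P):\F_Q]$.

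\begin{lemma}
\label{graph}
Let $G\in\K[x]$, and let $m_\alpha$ be the multiplicity of $\alpha\in\K$ as a root of $G^q+G-x^{q+1}$. Then
$$\sum_{\alpha} m_\alpha\,[(\alpha,G(\alpha))]=0,$$
the sum being taken over the roots.
\end{lemma}
\begin{proof}
The polynomial $G^q+G-x^{q+1}$ is nonzero, as $q\nmid q+1$. If $R$ is the affine coordinate ring of $\cH$, then
$$R/(y-G(x))\cong\K[x]/(G^q+G-x^{q+1}).$$
Comparing the lengths of the localizations, we see that the affine zeros of $y-G(x)$ are the points $(\alpha,G(\alpha))$, with multiplicities $m_\alpha$. This function has no pole other than $P_\infty$.
\end{proof}

The next lemma is well known; we include its short proof.

\begin{lemma}
\label{frob}
If $P\in\cH(\F_{Q^m})$, then $\ord(P)$ divides $(-q)^m-1$. In particular, $\ord(P)$ is prime to $p$.
\end{lemma}
\begin{proof}
Let $P=(a,b)$ be an affine point, and put $G=a^qx-b^q$. Since $b^Q+b^q=a^{Q+q}$,
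$$G^q+G-x^{q+1}=-(x-a)^q(x-a^Q).$$
Also $G(a)=b$ and $G(a^Q)=b^Q$. Lemma \ref{graph} gives $[(a^Q,b^Q)]=-q[P]$. Iterating $m$ times, we get $[P]=(-q)^m[P]$.
\end{proof}

\begin{lemma}
\label{exist}
For every $m\geq3$ there is a point $(a,b)\in\cH(\F_{Q^m})$ with $\F_Q(a)=\F_{Q^m}$.
\end{lemma}
\begin{proof}
At most $q$ affine points of $\cH$ have the same first coordinate. By (\ref{count}), the number of first coordinates of affine points in $\cH(\F_{Q^m})$ is therefore at least
$$q^{2m-1}-(q-1)q^m\geq(q^2-q+1)q^m>2q^m.$$
The number of elements which do not generate $\F_{Q^m}$ over $\F_Q$ is at most $\sum_{1\leq d\leq m/2}Q^d<2q^m$.
\end{proof}

We also need two elementary facts on extensions of coprime degrees.

\begin{lemma}
\label{coprime}
Let $n_1,\ldots,n_h>1$ be pairwise coprime integers.
\begin{enumerate}
\item[\rm(i)] Suppose that $\F_Q(x_i)=\F_{Q^{n_i}}$ for each $i$. If $c_1,\ldots,c_h\in\F_Q$ are not all zero, then $\sum_i c_ix_i\notin\F_Q$.
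\item[\rm(ii)] If $i\neq j$, $u\in\F_{Q^{n_i}}$ and $v\in\F_{Q^{n_j}}$, then the equation $z-z^Q=v(u-u^Q)$ has a solution $z\in\F_{Q^{n_in_j}}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Put $n=n_1\cdots n_h$. If the sum were in $\F_Q$ and $c_j\neq0$, then $x_j$ would lie in $\F_{Q^{n_j}}\cap\F_{Q^{n/n_j}}=\F_Q$.

(ii) Write $\Tr_m$ for the trace from $\F_{Q^m}$ to $\F_Q$. By the Chinese remainder theorem,
$$\Tr_{n_in_j}\big(v(u-u^Q)\big)=\Tr_{n_j}(v)\,\Tr_{n_i}(u-u^Q)=0.$$
The additive form of Hilbert's Theorem 90 provides $z$.
\end{proof}

Finally, an abelian variety is \emph{supersingular} if it is isogenous over $\K$ to a power of a supersingular elliptic curve. Any two supersingular elliptic curves are isogenous over $\K$. Since all Frobenius eigenvalues of $J$ over $\F_Q$ equal $-q$, the variety $J$ is supersingular by \cite[Theorem 2(d)]{Ta}. This is only used in Section \ref{quot}.

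\section{A linear equivalence on $\cH$}
\label{equiv}

Consider two polynomials in $\K[T]$ of the form
\begin{equation}
\label{shape}
X(T)=a+\xi T,\qquad Y(T)=b+rT+sT^q+\eta T^{q+1},\qquad\xi\neq0.
\end{equation}
We call the pair $(X,Y)$ \emph{admissible} if the point
$$P_t=(X(t),Y(t))$$
lies on $\cH$ for every $t\in\F_Q$.

\begin{lemma}
\label{ident}
If $(X,Y)$ is admissible, then
\begin{equation}
\label{rel}
r+s^q=\xi a^q,\qquad s+r^q=a\xi^q,\qquad\eta+\eta^q=\xi^{q+1},
\end{equation}
and
\begin{equation}
\label{factor}
Y^q+Y-X^{q+1}=(T^Q-T)(s+\eta T)^q.
\end{equation}
\end{lemma}
\begin{proof}
For any pair of the form (\ref{shape}), the left side of (\ref{factor}) minus the right side equals
$$(b+b^q-a^{q+1})+(r+s^q-\xi a^q)\,T+(s+r^q-a\xi^q)\,T^q+(\eta+\eta^q-\xi^{q+1})\,T^{q+1}.$$
For an admissible pair this polynomial vanishes on $\F_Q$. Its degree is at most $q+1<Q$, so it is zero.
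\end{proof}

By the last equation in (\ref{rel}), $\eta\neq0$. We define the \emph{residual point} of an admissible pair to be
$$P_*=(X(\tau),Y(\tau)),\qquad\mbox{where }\tau=-s/\eta.$$
It lies on $\cH$ by (\ref{factor}).

\begin{proposition}
\label{relation}
For every admissible pair,
$$q[P_*]+\sum_{t\in\F_Q}[P_t]=0.$$
\end{proposition}
\begin{proof}
Put $G(x)=Y((x-a)/\xi)$. By (\ref{factor}), the substitution $x=X(T)$ turns $G^q+G-x^{q+1}$ into
$$\eta^q\,(T-\tau)^q\prod_{t\in\F_Q}(T-t).$$
Now apply Lemma \ref{graph}.
\end{proof}

The following lemma will prevent the degree of $P_*$ from dropping.

\begin{lemma}
\label{recover}
Let $(X,Y)$ be admissible, and let $\lambda\in\F_Q$ be such that $X(\lambda)\notin\F_Q$. Then $\xi^{Q-1}\in\F_Q(P_\lambda,P_*)$.
\end{lemma}
\begin{proof}
The pair $(X(T+\lambda),Y(T+\lambda))$ is again admissible. It has the same coefficients $\xi$ and $\eta$, while $s$ becomes $s+\lambda\eta$. Thus $\tau$ becomes $\tau-\lambda$, and the residual point does not change. We may therefore assume that $\lambda=0$. Then $P_0=(a,b)$ with $a\notin\F_Q$. Write $P_*=(u,v)$ and $L=\F_Q(a,b,u,v)$.

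If $s=0$, the first two equations in (\ref{rel}) give $\xi^qa^Q=r^q=a\xi^q$, that is, $a\in\F_Q$. Hence $s\neq0$ and $\tau\neq0$. Since $s+\eta\tau=0$, we have
$$u-a=\xi\tau,\qquad v-b=r\tau.$$
From this and (\ref{rel}),
$$s^q\tau=(\xi a^q-r)\tau=a^q(u-a)-(v-b),$$
$$s^q\tau+s\tau^q=-(\eta^q+\eta)\tau^{q+1}=-(u-a)^{q+1}.$$
So $s^q\tau$ and $s\tau^q$ are nonzero elements of $L$. It follows that $L$ contains
$$\tau^{Q-1}=\frac{(s\tau^q)^q}{s^q\tau},$$
and then also $\xi^{Q-1}=(u-a)^{Q-1}/\tau^{Q-1}$.
\end{proof}

\section{Some points of $\cH$ with prescribed degree}
\label{points}

In this section, $(n_\lambda)_{\lambda\in\F_Q}$ is a family of pairwise coprime integers $n_\lambda\geq3$, and $n=\prod_\lambda n_\lambda$. The indices $\lambda,\mu$ always range over $\F_Q$. Using Lemma \ref{exist}, choose for each $\lambda$ a point
$$(x_\lambda,y_{\lambda\lambda})\in\cH(\F_{Q^{n_\lambda}})\qquad\mbox{with}\qquad\F_Q(x_\lambda)=\F_{Q^{n_\lambda}}.$$

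\begin{lemma}
\label{matrix}
There are elements $y_{\lambda\mu}\in\F_{Q^{n_\lambda n_\mu}}$, for $\lambda\neq\mu$, such that
\begin{equation}
\label{herm}
y_{\lambda\mu}+y_{\mu\lambda}^q=x_\lambda x_\mu^q\qquad\mbox{for all }\lambda,\mu.
\end{equation}
\end{lemma}
\begin{proof}
For $\lambda=\mu$, (\ref{herm}) is the equation of $\cH$. For each two-element subset of $\F_Q$, fix an ordering $\lambda,\mu$. By Lemma \ref{coprime}(ii), there is $z\in\F_{Q^{n_\lambda n_\mu}}$ with $z-z^Q=x_\mu^q(x_\lambda-x_\lambda^Q)$. Set
$$y_{\lambda\mu}=z,\qquad y_{\mu\lambda}=x_\mu x_\lambda^q-z^q.$$
Then $y_{\mu\lambda}+y_{\lambda\mu}^q=x_\mu x_\lambda^q$, and $y_{\lambda\mu}+y_{\mu\lambda}^q=z-z^Q+x_\mu^qx_\lambda^Q=x_\lambda x_\mu^q$.
\end{proof}

With these elements, define
\begin{equation}
\label{XY}
X(T)=\sum_\lambda(T-\lambda)\,x_\lambda,\qquad
Y(T)=\sum_{\lambda,\mu}(T-\lambda)(T-\mu)^q\,y_{\lambda\mu}.
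\end{equation}

\begin{lemma}
\label{adm}
The pair (\ref{XY}) is admissible, and $P_t\in\cH(\F_{Q^{n/n_t}})$ for every $t\in\F_Q$.
\end{lemma}
\begin{proof}
The polynomials have the form (\ref{shape}) with $\xi=\sum_\lambda x_\lambda$, and $\xi\neq0$ by Lemma \ref{coprime}(i). Let $t\in\F_Q$ and put $c_\lambda=t-\lambda$, so that $c_\lambda^Q=c_\lambda$. Raising $Y(t)$ to the $q$-th power and exchanging the two indices gives $Y(t)^q=\sum_{\lambda,\mu}c_\lambda c_\mu^q\,y_{\mu\lambda}^q$. By (\ref{herm}),
$$Y(t)^q+Y(t)=\sum_{\lambda,\mu}c_\lambda c_\mu^q\,x_\lambda x_\mu^q=X(t)^{q+1}.$$
This proves admissibility. Since $c_t=0$, only terms with $\lambda\neq t$ and $\mu\neq t$ contribute to $X(t)$ and $Y(t)$. All these terms lie in $\F_{Q^{n/n_t}}$.
\end{proof}

From now on, $P_*$ is the residual point of the pair (\ref{XY}).

\begin{proposition}
\label{order}
The order of $P_*$ divides $M=\lcm_{\lambda}\big((-q)^{n/n_\lambda}-1\big)$.
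\end{proposition}
\begin{proof}
By Lemmas \ref{adm} and \ref{frob}, $M[P_t]=0$ for every $t\in\F_Q$. Proposition \ref{relation} then gives $qM[P_*]=0$. The factor $q$ can be removed, because $\ord(P_*)$ is prime to $p$.
\end{proof}

\begin{proposition}
\label{degree}
The degree of $P_*$ is $n$.
\end{proposition}
\begin{proof}
The coefficients of $X$ and $Y$ lie in $\F_{Q^n}$, so the degree of $P_*$ divides $n$. Suppose that it divides $n/\ell$ for some prime $\ell$, and let $\lambda$ be the index with $\ell\mid n_\lambda$. Since $n/n_\lambda$ divides $n/\ell$, both $P_\lambda$ and $P_*$ are rational over $\F_{Q^{n/\ell}}$. By Lemma \ref{coprime}(i),
$$X(\lambda)=\sum_\mu(\lambda-\mu)x_\mu\notin\F_Q.$$
Hence Lemma \ref{recover} applies, and $\xi^{Q-1}\in\F_{Q^{n/\ell}}$.

Let $\sigma$ be the automorphism $z\mapsto z^{Q^{n/\ell}}$ of $\K$. Then $\kappa=\sigma(\xi)/\xi$ satisfies $\kappa^{Q-1}=1$, so $\kappa\in\F_Q$. As $\sigma$ fixes $x_\mu$ for every $\mu\neq\lambda$, the equation $\sigma(\xi)=\kappa\xi$ reads
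$$\sigma(x_\lambda)-\kappa x_\lambda=(\kappa-1)\sum_{\mu\neq\lambda}x_\mu.$$
The left side lies in $\F_{Q^{n_\lambda}}$ and the right side in $\F_{Q^{n/n_\lambda}}$, so both lie in $\F_Q$. Lemma \ref{coprime}(i) forces $\kappa=1$. Thus $\sigma(x_\lambda)=x_\lambda$, which means that $n_\lambda$ divides $n/\ell$. This is impossible, since $\gcd(n_\lambda,n/\ell)=n_\lambda/\ell$.
\end{proof}

\section{Main result}
\label{mains}

We can now state and prove the theorem announced in the Introduction.

\begin{theorem}
\label{mr}
Let $q\geq3$ be a prime power, let $Q=q^2$, and let $\cH$ be the curve $y^q+y=x^{q+1}$, embedded in its Jacobian by means of $P_\infty$.
\begin{enumerate}
\item[\rm(i)] If $n=n_1\cdots n_Q$ with pairwise coprime integers $n_i\geq3$, then $\cH$ has a point of degree $n$ over $\F_Q$ whose order divides
$$\lcm\big((-q)^{n/n_1}-1,\ldots,(-q)^{n/n_Q}-1\big).$$
\item[\rm(ii)] For infinitely many $n$, the curve $\cH$ has a point $P$ of degree $n$ with
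$$\log_q\ord(P)\leq4Q\,n^{1-1/Q}.$$
\item[\rm(iii)] For every $\varepsilon>0$ there is $\theta>0$ such that the integers $n$ for which $\cH$ has a point $P$ of degree $n$ with
$$\log_q\ord(P)\leq2Q\,n^{1-\theta}$$
form a set of lower density at least $1-\varepsilon$.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) Index the $n_i$ by the elements of $\F_Q$ and apply Propositions \ref{order} and \ref{degree}. Since $|(-q)^m-1|\leq q^{2m}$ for $m\geq1$, the point $P$ obtained in this way satisfies
\begin{equation}
\label{sum}
\log_q\ord(P)\leq2\sum_{i=1}^Q\frac{n}{n_i}.
\end{equation}

(ii) For all large $B$, the interval $[B,2B]$ contains $Q$ distinct odd primes. Take them as the $n_i$. Then $n\leq(2B)^Q$, so $n_i\geq\frac12n^{1/Q}$ for each $i$, and (\ref{sum}) gives the bound.

(iii) We use Tur\'an's variance argument \cite{Tu}. Choose $\theta>0$ so small that $\Lambda=\log(1/(2\theta))$ satisfies
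$$\Lambda>Q\qquad\mbox{and}\qquad\frac{\Lambda}{(\Lambda-Q)^2}<\varepsilon.$$
For a large integer $N$, let $S$ be the set of primes in $(N^\theta,N^{1/2}]$, and put $\Lambda_N=\sum_{\ell\in S}1/\ell$. By Mertens' theorem, $\Lambda_N\to\Lambda$ as $N\to\infty$. Let $\omega(n)$ be the number of primes in $S$ which divide $n$. Counting multiples of one prime, and of two distinct primes, we get
$$\sum_{n\leq N}\omega(n)\geq N\Lambda_N-\sqrt N,\qquad\sum_{n\leq N}\omega(n)^2\leq N(\Lambda_N+\Lambda_N^2).$$
Therefore
$$\sum_{n\leq N}(\omega(n)-\Lambda_N)^2\leq(N+2\sqrt N)\,\Lambda_N.$$
For large $N$, the number of $n\leq N$ with $\omega(n)<Q$ is thus at most
$$\frac{(N+2\sqrt N)\,\Lambda_N}{(\Lambda_N-Q)^2}<\varepsilon N.$$

Every other $n\leq N$ is divisible by $Q$ distinct primes $\ell_1,\ldots,\ell_Q\in S$. For $i<Q$ let $n_i$ be the highest power of $\ell_i$ dividing $n$, and put $n_Q=n/(n_1\cdots n_{Q-1})$. These integers are pairwise coprime. For large $N$, each of them exceeds $N^\theta\geq\max\{3,n^\theta\}$. The required bound now follows from (i) and (\ref{sum}).
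\end{proof}

\begin{corollary}
\label{false}
Over every finite field $k$ there is a non-singular curve $\cX$ of genus at least $2$, embedded in its Jacobian $A$, for which (\ref{conj}) holds for no $c>0$.
\end{corollary}
\begin{proof}
Let $p$ be the characteristic of $k$, let $q\geq3$ be a power of $p$, and regard $\cX=\cH$ and $A=J$ as varieties over $k$. As $\cH$ is an irreducible curve of genus at least $3$, the set $Z$ is empty. A point $P$ of degree $n>1$ has $[P]\neq0$ and
$$|k(P)|\geq|\F_p(P)|\geq p^n.$$
So (\ref{conj}) would give $\ord(P)\geq p^{cn}$, which contradicts Theorem \ref{mr}(ii) for large $n$.
\end{proof}

\begin{corollary}
For every $c>0$, the integers $n$ for which $\cH$ has a point of degree $n$ and order less than $Q^{cn}$ form a set of density one.
\end{corollary}
\begin{proof}
For fixed $\theta>0$, we have $2Qn^{1-\theta}<2cn$ for all large $n$. By Theorem \ref{mr}(iii), the set in question has lower density at least $1-\varepsilon$ for every $\varepsilon>0$.
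\end{proof}

\section{Some subcovers of $\cH$}
\label{quot}

A morphism from $\cH$ to an abelian variety raises the order of a point by at most a bounded factor. If it is not constant, it also lowers the degree by at most a bounded factor. This leads to further examples.

\begin{proposition}
\label{push}
Let $A$ be an abelian variety over a finite field $k\subset\K$, and let $f:\cH\to A$ be a non-constant morphism over $\K$. Then there are a constant $C$ and infinitely many points $x\in f(\cH)(\K)$ such that
$$\log\ord(x)\leq C\,[k(x):k]^{1-1/Q}.$$
\end{proposition}
\begin{proof}
Let $k'$ be a finite field which contains $k$ and $\F_Q$ and over which $f$ is defined. Let $D$ bound the number of points in a fibre of $f$. Take a point $P$ of degree $n$ as in Theorem \ref{mr}(ii), and put $x=f(P)$. The conjugates of $P$ over $k'(x)$ lie in $f^{-1}(x)$, so $[k'(P):k'(x)]\leq D$. Hence
\begin{equation}
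\label{degx}
n\leq[k'(P):\F_Q]\leq D\,[k':\F_Q]\,[k(x):k].
\end{equation}
By the universal property of the Jacobian, there is a homomorphism $\varphi:J\to A$ over $\K$, independent of $P$, with $x=\varphi([P])+f(P_\infty)$. Thus
$$\ord(x)\leq\ord(f(P_\infty))\,\ord(P).$$
The estimate follows from (\ref{small}) and (\ref{degx}). Since $n$ is unbounded, (\ref{degx}) also shows that infinitely many points $x$ occur.
\end{proof}

\begin{corollary}
\label{covered}
Let $\cX$ be a non-singular, projective, geometrically irreducible curve of genus at least $2$ in an abelian variety over a finite field. If $\cX$ is covered over $\K$ by a Hermitian curve, then (\ref{conj}) fails for $\cX$.
\end{corollary}
\begin{proof}
The set $Z$ is empty, and Proposition \ref{push} applies to the covering map.
\end{proof}

Over $\K$, the curve $\cH$ is isomorphic to the Fermat curve of degree $q+1$. Hence Corollary \ref{covered} applies to the following curves, each embedded in its Jacobian:
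\begin{enumerate}
\item[\rm(i)] the Fermat curves of degree $m\geq4$, where $m$ divides $p^j+1$ for some $j\geq1$;
\item[\rm(ii)] the curves $y^q+y=x^m$ with $m\mid q+1$ and $(q-1)(m-1)\geq4$, among them the hyperelliptic curves $y^p+y=x^2$ with $p\geq5$;
\item[\rm(iii)] the genus $2$ curve $y^2=x^5+1$ for every odd prime $p\not\equiv0,1\pmod5$, as it is covered by the Fermat curve of degree $10$.
\end{enumerate}

\begin{corollary}
\label{ss}
Let $A$ be a supersingular abelian variety of dimension at least $2$ over a finite field. After a finite extension of that field, $A$ contains a geometrically irreducible curve which generates $A$ and for which (\ref{conj}) fails.
\end{corollary}
\begin{proof}
Choose $q$ with $q(q-1)/2\geq\dim A$. Over $\K$, both $J$ and $A$ are isogenous to powers of the same elliptic curve, so there is a surjective homomorphism $\varphi:J\to A$. The image $\cX=\varphi(\cH)$ is irreducible, contains $0$ and generates $A$. Since $\dim A\geq2$, it is a curve which is not a translate of an elliptic curve. Thus $Z$ is empty, and Proposition \ref{push} applies over any finite field of definition of $\varphi$.
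\end{proof}

\begin{rem}
All our curves generate supersingular abelian varieties, and the degrees in Theorem \ref{mr} have at least $q^2$ distinct prime factors. We do not decide whether (\ref{conj}) holds for curves in ordinary abelian varieties, or for the points of prime degree on $\cH$.
\end{rem}

\end{document}
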